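\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\alph*),leftmargin=2.2em}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\Menus}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}

\title{Conservatism and Contingent Scrutiny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheung and Wang (2026) use a \emph{conservatism} axiom to characterize menu preferences under hindsight scrutiny of constant intensity. They assume Lipschitz continuity, a full-support prior, and finitely many states and prizes. We give the representation theorem without these assumptions. On any standard Borel state space, conservatism and standard axioms hold if and only if the agent anticipates scrutiny whose intensity may depend on her signal and on the state, and may be infinite. The representation has a unique canonical form. We determine exactly when the intensity can be taken finite, integrable, or constant. The last two cases coincide when the state space is finite, which recovers the theorem of Cheung and Wang, and differ whenever it is infinite. With unbounded utility we also relax independence and characterize scrutiny with costly information.
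\end{abstract}

\section{Introduction}

A decision that is reviewed after the fact is not always reviewed with the same severity. A physician may be forgiven for giving the second-best treatment to a patient with a mild condition, yet face ruinous consequences for the same shortfall when the condition proves grave. She may also be judged more harshly when her own evidence was nearly conclusive.

\citet[henceforth CW]{CW} study the case in which severity does not vary. Their decision maker (DM) picks a menu of acts, observes a private signal, and picks an act. She then bears a cost equal to a constant $K$ times her shortfall from the best outcome that the menu offered in the realized state. The behavioral mark of this model is \emph{conservatism}: new options cannot hurt if they leave the best available outcome unchanged in every state. Theorem~1 of CW states that, with finitely many states and prizes, the model is equivalent to weak order, von Neumann--Morgenstern (vNM) continuity, Lipschitz continuity, independence, domination, and conservatism.

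Nothing in conservatism suggests that severity should be constant, or even finite. We therefore ask what the axiom implies once Lipschitz continuity and finiteness are removed.

The answer keeps the Bayesian structure of the model and changes only the intensity. Let $u$ be an affine utility over lotteries and let $m_A(\omega):=\max_{g\in A}u(g(\omega))$ be the hindsight benchmark of menu $A$. A signal $s$ is drawn from $\mu$ and leads to the posterior $p_s$. The value of $A$ is
\begin{equation}\label{eq:main}
V(A)=\int_S\max_{f\in A}\int_\Omega\Big(u(f(\omega))-K(s,\omega)\big[m_A(\omega)-u(f(\omega))\big]\Big)\,p_s(d\omega)\,\mu(ds),
\end{equation}
where $K(s,\omega)\in[0,\infty]$ and $\infty\cdot0=0$. We call this a \emph{contingent scrutiny representation}. An infinite intensity is a zero-tolerance rule: the DM must choose an act that is best in a particular state, and she optimizes only among such acts.

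\begin{example}\label{ex:zero}
A physician faces two equally likely patient types and receives no information. The intensity is $\infty$ for type~1 and $0$ for type~2. Treatment $f$ has utilities $(10,0)$ and treatment $g_\eps$ has utilities $(10-\eps,8)$. For every $\eps>0$ she must choose $f$ from $\{f,g_\eps\}$, so this menu is worth $5$. At $\eps=0$ she may choose $g_0$, and the menu is worth $9$. Her preference satisfies every axiom of CW except Lipschitz continuity. No finite intensity reproduces the jump. \qed
\end{example}

Our main result, Theorem~\ref{thm:main}, characterizes \eqref{eq:main} for any standard Borel state space and any set of prizes. Lipschitz continuity is dropped and null states are allowed. Domination and conservatism are stated for sets of added acts, and we impose monotone continuity, which has no content when there are finitely many states. Theorem~\ref{thm:unique} shows that preference identifies a unique canonical form of the representation.

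Theorem~\ref{thm:hierarchy} then shows what stronger axioms add. Ordinary continuity corresponds to a finite intensity, and Lipschitz continuity to an integrable intensity that depends only on the state. A constant intensity corresponds to an axiom that we call compensated flexibility. Since an integrable function on a finite set is bounded, the theorem of CW follows. On every infinite state space, Lipschitz continuity is too weak to deliver a constant intensity.

Finally, Theorem~\ref{thm:costly} relaxes independence, so that the DM may choose her information at a cost. It provides axioms for a model of the kind that CW use, without axiomatizing it, in their application to diagnostic testing.

\subsection{Related Literature}

The closest work is CW, to whom the constant-intensity model and the conservatism axiom are due. We also borrow their device of adding fully revealing signals to obtain a Bayesian information structure. Their model extends the subjective-learning model of \citet{DLST}, which is the case $K=0$. Other treatments of regret in menu choice include \citet{Sarver}, \citet{Pennesi}, and \citet{Wang}. Infinite intensity resembles the overwhelming temptation of \citet{GP}.

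CW begin from the finite signed measure of \citet{DLR} and \citet{DLRS}, whose existence requires Lipschitz continuity. In our setting there may be no such measure. We work instead with the least expected shortfall of a menu as a function of the belief. These functions are the measures of uncertainty studied by \citet{DeGroot} and \citet{FK}. We rescale beliefs by their distance from certainty, much as small jumps are rescaled in the L\'evy--Khintchine formula, and zero-tolerance rules appear as limits of the rescaled beliefs.

Monotone continuity comes from \citet{Villegas} and \citet{Arrow}, and Lemma~\ref{lem:ca} adapts the decomposition of \citet{YH}. The axioms that replace independence in Section~\ref{sec:costly} come from \citet{ES} and \citet{DDMO}. The latter characterize costly information without scrutiny on a finite state space.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:char} characterizes it. Section~\ref{sec:costly} treats costly information, and Section~\ref{sec:concl} concludes. Proofs are in the Appendix.

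\section{Model}\label{sec:model}

\noindent\textbf{Acts and menus.} The state space $\Omega$ is a standard Borel space with at least two points. This includes finite sets, countable sets, and Borel subsets of complete separable metric spaces. The prize set $Z$ is any set with at least two elements, and $X$ is the set of finitely supported lotteries on it.

For finite $Z'\subseteq Z$, give the measurable maps $\Omega\to\Delta(Z')$ the metric $\sup_\omega\|f(\omega)-g(\omega)\|$, where the norm is Euclidean. Such maps are \emph{acts}. Let $\Menus(Z')$ be the collection of nonempty compact sets of them, with the Hausdorff metric $d_h$. The set of \emph{menus} is $\Menus:=\bigcup_{Z'}\Menus(Z')$, and $\succsim$ is a binary relation on $\Menus$. For finite $\Omega$ and $Z$ this is the domain of CW.

Acts are mixed state by state, and $\alpha A+(1-\alpha)B:=\{\alpha f+(1-\alpha)g:f\in A,\ g\in B\}$. We identify lotteries with constant acts and acts with singleton menus. For a lottery $x$ and an event $E$, the menu $xEA$ is obtained by changing every act in $A$ to $x$ on $E$.

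\medskip
\noindent\textbf{Belief and information.} An \emph{information structure} is a probability space $(S,\mu)$ of signals with a measurable map $s\mapsto p_s\in\Delta(\Omega)$. Its prior is $\pi:=\int p_s\,\mu(ds)$. All measures are positive and countably additive unless we say otherwise.

\subsection{Scrutiny}

An \emph{intensity} is a jointly measurable function $K:S\times\Omega\to[0,\infty]$.

\begin{definition}
A \textbf{contingent scrutiny representation} of $\succsim$ consists of an affine $u:X\to\R$, an information structure, and an intensity such that the function $V$ in \eqref{eq:main} is finite on $\Menus$ and represents $\succsim$.
\end{definition}

Write $H(A):=\int m_A\,d\pi$ for the hindsight value, and let $w_s(d\omega):=(1+K(s,\omega))\,p_s(d\omega)$. Then \eqref{eq:main} has the reduced form
\begin{equation}\label{eq:reduced}
V(A)=H(A)-\int_S\min_{f\in A}\int_\Omega(m_A-u\circ f)\,dw_s\;\mu(ds).
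\end{equation}
The minimum is attained and is measurable in $s$; see Appendix~\ref{app:prelim}. A constant $K$ gives the model of CW. When $K$ varies with the state, scrutiny can also distort the choice from a menu, because the DM acts on $w_s$ in place of $p_s$.

\section{Characterization}\label{sec:char}

\subsection{Axioms}

The first three axioms are the usual expected-utility axioms.

\begin{axiom}[Weak Order]\label{ax:wo}
$\succsim$ is complete and transitive.
\end{axiom}

\begin{axiom}[vNM Continuity]
Whenever $A\succ B\succ C$, some $\alpha,\beta\in(0,1)$ satisfy $\alpha A+(1-\alpha)C\succ B\succ\beta A+(1-\beta)C$.
\end{axiom}

\begin{axiom}[Independence]\label{ax:ind}
$A\succ B$ implies $\alpha A+(1-\alpha)C\succ\alpha B+(1-\alpha)C$ for every menu $C$ and every $\alpha\in(0,1]$.
\end{axiom}

An event is \emph{null} if any two acts that agree outside it are indifferent. As in CW, a menu $B$ is \emph{dominated} by a menu $A$ if for each $g\in B$ and each $\omega$ some $f\in A$ satisfies $f(\omega)\succsim g(\omega)$. Here $f$ may vary with $\omega$.

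\begin{axiom}[Domination]\leavevmode
\begin{enumerate}
\item If $f(\omega)\succsim g(\omega)$ for all $\omega$, then $f\succsim g$.
\item If for each $g\in B$ there is a single $f\in A$ with $f(\omega)\succsim g(\omega)$ outside a null event, then $A\cup B\sim A$.
\end{enumerate}
\end{axiom}

\begin{axiom}[Conservatism]
If $B$ is dominated by $A$, then $A\cup B\succsim A$.
\end{axiom}

CW state these two axioms for one added act. Their axioms imply that contour sets are closed (by the first lemma of their supplementary appendix), so adding a dense sequence from $B$ one act at a time yields the versions above. They also have a clause that excludes null states, which we omit.

\begin{axiom}[Monotone Continuity]\label{ax:mc}
If $A\succ B$, $x\in X$, and $E_n\downarrow\emptyset$, then $xE_nA\succ B$ and $A\succ xE_nB$ for all large $n$.
\end{axiom}

This holds automatically when $\Omega$ is finite. On the domain of CW, therefore, all six axioms are consequences of theirs.

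\subsection{Representation Theorem}

\begin{theorem}\label{thm:main}
A preference has a contingent scrutiny representation if and only if it satisfies weak order, vNM continuity, independence, domination, conservatism, and monotone continuity.
\end{theorem}

We call such a preference a \emph{contingent scrutiny preference}. The proof, in Appendix~\ref{app:main}, passes through a normalized version of \eqref{eq:reduced}. For a possibly infinite measure $w$ on $\Omega$, let
\[
e(w):=\inf_{\omega\in\Omega}w(\Omega\setminus\{\omega\})
\]
be its mass outside its largest atom. Let $\W:=\{w:e(w)=1\}$, with the $\sigma$-algebra generated by the maps $w\mapsto w(E)$. The finite members of $\W$ are the rescaled beliefs $p/e(p)$ with $p$ nondegenerate. The others are zero-tolerance rules $\infty\cdot\delta_\omega+q$, where $q$ is a probability on $\Omega\setminus\{\omega\}$. For a measure $\xi$ on $\W$, define its mean by $\bar\xi(E):=\int w(E)\,\xi(dw)\in[0,\infty]$.

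\begin{definition}
A \textbf{canonical representation} $(u,\pi,\xi)$ consists of an affine $u$, a prior $\pi\in\Delta(\Omega)$, and a finite measure $\xi$ on $\W$ with $\bar\xi\ll\pi$, such that $\succsim$ is represented by
\begin{equation}\label{eq:canon}
V(A)=H(A)-\int_\W\min_{f\in A}\int_\Omega(m_A-u\circ f)\,dw\;\xi(dw).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:canon}
A preference has a canonical representation if and only if it satisfies Axioms \ref{ax:wo}--\ref{ax:mc}.
\end{proposition}

The axioms allow us to write the value of a menu as $H(A)$ minus a monotone linear penalty on its set of shortfalls. This penalty need not be continuous. It is, however, automatically bounded by a constant times the largest shortfall, since otherwise a sequence of small menus could be summed into one with infinite penalty. That bound takes the place of Lipschitz continuity and yields the finite measure $\xi$. Theorem~\ref{thm:main} follows by splitting each $w$ into a posterior and an intensity in such a way that the posteriors average to $\pi$.

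\begin{remark}\label{rem:sharp}
Two features of Theorem~\ref{thm:main} cannot be dropped. The theorem is false if conservatism is required only for single acts, even with two states. It is also false on general measurable spaces, even countably generated ones. Appendix~\ref{app:sharp} gives the counterexamples.
\end{remark}

\subsection{Uniqueness of the Representation}

CW show that information and intensity are not separately identified even when the intensity is constant. The canonical form describes exactly what is identified. A preference is \emph{nonconstant} if it ranks some pair of menus strictly.

\begin{theorem}\label{thm:unique}
Let $(u,\pi,\xi)$ be a canonical representation of a nonconstant preference. Then $(u',\pi',\xi')$ is another if and only if $u'=au+b$ for some $a>0$ and $b\in\R$, $\pi'=\pi$, and $\xi'=\xi$.
\end{theorem}

See Appendix~\ref{app:unique} for a proof. In terms of any contingent representation, $\bar\xi=\int_{S_0}w_s\,\mu(ds)$, where $S_0$ is the set of signals with a nondegenerate posterior (Lemma~\ref{lem:bayes}).

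\subsection{Continuity and the Intensity of Scrutiny}

We now consider three further axioms. The second is the Lipschitz axiom of CW. In the third, $\bar A$ denotes any act that both dominates and is dominated by $A$, so that $u\circ\bar A=m_A$.

\begin{axiom}[Hausdorff Continuity]
On each $\Menus(Z')$, the upper and lower contour sets of $\succsim$ are closed.
\end{axiom}

\begin{axiom}[Lipschitz Continuity]
For each finite $Z'$ there are $A^*,A_*\in\Menus(Z')$ and $\gamma>0$ such that $(1-\alpha)A+\alpha A^*\succsim(1-\alpha)B+\alpha A_*$ whenever $A,B\in\Menus(Z')$, $\alpha\in(0,1)$, and $d_h(A,B)\le\alpha/\gamma$.
\end{axiom}

\begin{axiom}[Compensated Flexibility]
There is $\alpha\in(0,1]$ such that $A\supseteq B$ implies $\alpha A+(1-\alpha)\bar A\succsim\alpha B+(1-\alpha)\bar B$.
\end{axiom}

Compensated flexibility says that a larger menu is always welcome if, with some fixed probability below one, the DM simply receives the benchmark of her menu. For $\alpha=1$ it is preference for flexibility.

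\begin{theorem}\label{thm:hierarchy}
Let $\succsim$ be a nonconstant contingent scrutiny preference with canonical representation $(u,\pi,\xi)$. Within each item, the three statements are equivalent.
\begin{enumerate}
\item $\succsim$ is Hausdorff continuous; $\xi$-almost every $w$ is finite; some representation has an intensity that is finite everywhere.
\item $\succsim$ is Lipschitz continuous; $\bar\xi(\Omega)<\infty$; some representation has an intensity $K(\omega)$ that depends only on the state and is $\pi$-integrable.
\item $\succsim$ satisfies compensated flexibility; $\bar\xi\le c\pi$ for some $c<\infty$; some representation has a finite constant intensity.
\end{enumerate}
In case (b), a $\pi$-integrable $K:\Omega\to[0,\infty)$ is the intensity of some representation if and only if $K\ge\underline K:=(d\bar\xi/d\pi-1)^+$ holds $\pi$-almost everywhere.
\end{theorem}

See Appendix~\ref{app:hierarchy} for a proof. If $\Omega$ is finite, then $\underline K$ is bounded and (b) coincides with (c). This gives Theorem~1 of CW, and $\max_\omega\underline K(\omega)$ is their minimum intensity. In general the classes are distinct. Example~\ref{ex:zero} lies outside (a), and the next example separates the remaining cases.

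\begin{example}
Let signal $j=1,2,\dots$ have probability $2^{-j}$.

First take two states, let $p_j$ put probability $2^{-j}$ on the second, and let $1+K=2^j$ after signal $j$. All menus have finite value because $\sum_je(p_j)=1$. But $\bar\xi=\sum_jp_j$ has infinite mass, so (a) holds and (b) fails.

Next take any infinite $\Omega$ and distinct states $\omega_1,\omega_2,\dots$. Let $p_j$ be uniform on $\{\omega_{2j-1},\omega_{2j}\}$ and let $K=j$ on this pair. Then $\underline K=K$ is integrable and unbounded, so (b) holds and (c) fails. If these are all the states, no state is null, and the preference satisfies all five axioms of CW as they state them. \qed
\end{example}

\section{Costly Information}\label{sec:costly}

A DM who can pay for better information, or for protection from review, will tailor that choice to her menu and violate independence. Given $u$, call an information structure together with an intensity a \emph{regime} $\theta$ if the associated function $V_\theta$ in \eqref{eq:main} is finite.

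\begin{definition}
A \textbf{costly scrutiny representation} consists of an affine $u$, a nonempty family $\Theta$ of regimes with a common prior, and a cost $c:\Theta\to[0,\infty)$ such that $\succsim$ is represented by $V(A)=\sup_{\theta\in\Theta}[V_\theta(A)-c(\theta)]$.
\end{definition}

The next three axioms replace vNM continuity and independence. The fourth is a richness condition, which requires infinitely many prizes.

\begin{axiom}[Mixture Continuity]
The sets $\{\alpha:\alpha A+(1-\alpha)B\succsim C\}$ and $\{\alpha:C\succsim\alpha A+(1-\alpha)B\}$ are closed in $[0,1]$.
\end{axiom}

\begin{axiom}[Weak Singleton Independence]
For all acts $f,g$ and $\alpha\in(0,1)$, if $\alpha A+(1-\alpha)f\succsim\alpha B+(1-\alpha)f$, then $\alpha A+(1-\alpha)g\succsim\alpha B+(1-\alpha)g$.
\end{axiom}

\begin{axiom}[Aversion to Randomization]
If $A\succsim B$, then $A\succsim\alpha A+(1-\alpha)B$ for all $\alpha\in(0,1)$.
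\end{axiom}

\begin{axiom}[Unboundedness]
There are lotteries $x\succ y$ such that, for each $\alpha\in(0,1)$, some $z,z'\in X$ satisfy $\alpha z+(1-\alpha)y\succ x$ and $y\succ\alpha z'+(1-\alpha)x$.
\end{axiom}

\begin{theorem}\label{thm:costly}
Suppose $\succsim$ satisfies unboundedness and monotone continuity.
\begin{enumerate}
\item It has a costly scrutiny representation if and only if it satisfies weak order, mixture continuity, weak singleton independence, aversion to randomization, domination, and conservatism.
\item It has one in which all regimes share a finite constant intensity $K$ if and only if it also satisfies compensated flexibility. In that case the family can be chosen so that the supremum is attained:
\[
V(A)=\max_{\theta\in\Theta}\big[(1+K)I_\theta(A)-KH(A)-c(\theta)\big],
\]
where $I_\theta(A):=\int\max_{f\in A}\int u\circ f\,dp_s\,\mu(ds)$ is computed from the information structure of $\theta$.
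\end{enumerate}
\end{theorem}

See Appendix~\ref{app:costly} for a proof. The formula in (b) is the physician's objective in Section~5.1 of CW, with a possibly infinite set of diagnostic technologies.

\section{Conclusion}\label{sec:concl}

Under the expected-utility axioms, conservatism describes a Bayesian agent who is charged for her shortfall from the hindsight benchmark. It does not require the rate of that charge to be constant or finite. Finiteness, integrability, and constancy of the rate each correspond to one further axiom.

The treatment of costly information is less complete. Theorem~\ref{thm:costly} assumes unbounded utility and takes monotone continuity as a standing hypothesis, and we have not studied identification of the cost.

\appendix

\section{Preliminaries}\label{app:prelim}

A standard Borel space is countable or Borel isomorphic to $\{0,1\}^{\mathbb N}$ \citep[Theorem~15.6]{Kechris}. We may therefore take $\Omega$ to be a closed subset of $\{0,1\}^{\mathbb N}$. Let $\PP_n$ be its partition into nonempty \emph{cells} according to the first $n$ coordinates. Let $\BB$ be the space of bounded measurable functions on $\Omega$ with the supremum norm. The pointwise minimum or maximum of a nonempty compact subset of $\BB$ is measurable, because it can be computed over a countable dense subset.

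A \emph{gap set} is a nonempty compact $R\subseteq\BB$ with $\min_{r\in R}r(\omega)=0$ for every $\omega$. The gap set of a menu is $R_A:=\{m_A-u\circ f:f\in A\}$. Gap sets are closed under Minkowski sums, finite unions, and multiplication by nonnegative scalars or by indicators. Two examples are
\[
T_E:=\{\one_E,\one_{E^c}\},\qquad U_n:=\{\one_{P^c}:P\in\PP_n\}.
\]
Put $\|R\|:=\max_{r\in R}\|r\|$. Write $R\sqsubseteq R'$ if for each $r'\in R'$ some $r\in R$ satisfies $r\le r'$. In particular $R\sqsubseteq R+R'$, and $R\supseteq R'$ implies $R\sqsubseteq R'$.

For any measure $w$ on $\Omega$ let
\[
\Gamma_R(w):=\min_{r\in R}\int r\,dw .
\]
The minimum exists because the integral is lower semicontinuous in $r$, by Fatou's lemma. The map $R\mapsto\Gamma_R$ is additive, positively homogeneous, and increasing in $\sqsubseteq$. Moreover $\Gamma_{R\cup R'}=\min\{\Gamma_R,\Gamma_{R'}\}$ and $\Gamma_R\le\|R\|\,e$.

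\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item For every measure $w$, $\Gamma_{U_n}(w)\uparrow e(w)$, and the infimum defining $e(w)$ is attained.
\item For every gap set $R$ and $\eps>0$ there are a finite gap set $F$, whose members lie within $\eps$ of $R$, and a gap set $D$ with $\|D\|\le\eps$, such that $F\sqsubseteq R\sqsubseteq F+D$.
\item $\Gamma_R(w)$ is measurable in $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sequence $\Gamma_{U_n}(w)=\min_{P\in\PP_n}w(P^c)$ increases and is at most $e(w)$. Choose minimizing cells $P_n$ and points $\omega_n\in P_n$, and pass to a subsequence with $\omega_n\to\omega$. Every state other than $\omega$ eventually lies outside $P_n$. Fatou's lemma gives $w(\Omega\setminus\{\omega\})\le\lim_n\Gamma_{U_n}(w)$.

(b) Write $R$ as a union of nonempty compact sets $R_1,\dots,R_k$ of diameter at most $\eps$, and let $a_i$ be the pointwise minimum of $R_i$. Put
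\[
F:=\{a_1,\dots,a_k\},\qquad D:=\{\max_i(r_i-a_i):r_1\in R_1,\dots,r_k\in R_k\}.
\]
The set $D$ is compact. It is a gap set because, at a given state, each $r_i$ can be chosen to equal $a_i$ there. Clearly $F\sqsubseteq R$ and $\|D\|\le\eps$. Finally, $a_j+\max_i(r_i-a_i)\ge r_j$ gives $R\sqsubseteq F+D$.

(c) This is clear for finite $R$. In general take $F_n$ from (b) with $\eps=1/n$, so that $\Gamma_{F_n}\le\Gamma_R$. Any subsequence of minimizers for $\Gamma_{F_n}(w)$ has a further subsequence converging uniformly to a member of $R$. Fatou's lemma then gives $\Gamma_{F_n}(w)\to\Gamma_R(w)$.
\end{proof}

A \emph{penalty} is a real function $\Phi$ on gap sets that vanishes at $\{0\}$, increases in $\sqsubseteq$, is concave with respect to Minkowski mixtures, and satisfies $\Phi(R+tR')\to\Phi(R)$ as $t\downarrow0$. A \emph{linear penalty} is an increasing real function $\Lambda$ with $\Lambda(R+tR')=\Lambda(R)+t\Lambda(R')$ for $t\ge0$. Every linear penalty is a penalty.

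\begin{lemma}\label{lem:penalty}
Let $\Phi$ be a penalty.
\begin{enumerate}
\item For every $R$, $\sup_{\|D\|\le\eps}\Phi(R+D)\to\Phi(R)$ as $\eps\downarrow0$. Moreover, $\Phi$ is bounded on norm-bounded families. If $\Phi$ is linear, then $\Phi(R)\le C\|R\|$ for a constant $C$.
\item If $\Gamma_R\le\Gamma_{R'}$ on $\Delta(\Omega)$, then $\Phi(R)\le\Phi(R')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the limit fails, there are $\delta>0$ and gap sets $D_n$ with $\|D_n\|\le4^{-n}$ and $\Phi(R+D_n)\ge\Phi(R)+\delta$. The set $D:=\{\sum_n2^nd_n:d_n\in D_n\}$ is a continuous image of the compact space $\prod_nD_n$, and it is a gap set. Since $D_n\sqsubseteq2^{-n}D$, we have $\Phi(R+2^{-n}D)\ge\Phi(R)+\delta$ for all $n$, a contradiction. Taking $R=\{0\}$ shows that $\Phi\le1$ on gap sets of small norm. The other claims follow because $t\Phi(D)\le\Phi(tD)$ for $t\in[0,1]$, with equality if $\Phi$ is linear.

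(b) Take $F$ and $D$ from Lemma~\ref{lem:basic}(b), and fix $r'\in R'$. Since $\Gamma_F(p)\le\int r'\,dp$ for all $p$, the minimax theorem gives, for each finite set of states, a member of $\co F$ that is at most $r'$ on that set. By compactness of $\co F$, one member works for all states. Hence $\co F\sqsubseteq R'$.

We remove the convex hull by an argument like that of \citet{DLR}. Let $k=|F|$. Each member of $\co F$ puts weight at least $1/k$ on some member of $F$, so
\[
\co F+D\subseteq\tfrac1k(F+D)+(1-\tfrac1k)(\co F+D).
\]
Monotonicity and concavity give $\Phi(\co F+D)\ge\frac1k\Phi(F+D)+(1-\frac1k)\Phi(\co F+D)$. Therefore
$\Phi(R)\le\Phi(F+D)\le\Phi(\co F+D)\le\Phi(R'+D)$. Let $\eps\downarrow0$ and use (a).
\end{proof}

Fix $\pi\in\Delta(\Omega)$. A sequence of events is \emph{vanishing} if it decreases and $\pi(E_n)\to0$. A penalty is \emph{regular} if $\Phi(\one_{E_n^c}R)\to\Phi(R)$ for every $R$ and every vanishing sequence. For a linear penalty $\Lambda$ define
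\[
\Lambda^\pi(R):=\inf\Big\{\lim_n\Lambda(\one_{E_n^c}R):(E_n)\text{ is vanishing}\Big\}.
\]
Each limit is increasing and at most $\Lambda(R)$. Thus $\Lambda^\pi\le\Lambda$, with equality if $\Lambda$ is regular.

\begin{lemma}\label{lem:ca}
$\Lambda^\pi$ is a linear penalty, and $\Lambda^\pi(T_{E_n})\to0$ for every vanishing sequence.
\end{lemma}

\begin{proof}
Each vanishing sequence defines a linear penalty, and the termwise union of two such sequences defines one that lies below both. The infimum of a downward directed family of linear penalties is a linear penalty.

Next let $G_1,\dots,G_k$ be disjoint events, let $G_0$ be the complement of their union, and put $U:=\{\one_{G_j^c}:0\le j\le k\}$. If $G_i$ is the most likely of these $k+1$ events under $p\in\Delta(\Omega)$, then
\[
\sum_{j=0}^k\Gamma_{T_{G_j}}(p)\le p(G_i^c)+\sum_{j\ne i}p(G_j)=2\Gamma_U(p).
\]
By Lemma~\ref{lem:penalty}, $\sum_j\Lambda(T_{G_j})\le2C$, whatever the value of $k$.

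Suppose that $\Lambda^\pi(T_{E_n})>\delta>0$ for infinitely many $n$. For each such $n$ and all large $m$, we have $\Lambda(\one_{E_m^c}T_{E_n})>\delta$. Since $\one_{E_m^c}T_{E_n}=\{\one_{E_n\setminus E_m},\one_{E_n^c}\}\sqsubseteq T_{E_n\setminus E_m}$, we obtain infinitely many disjoint events $G$ with $\Lambda(T_G)>\delta$. This contradicts the bound.
\end{proof}

Whenever $u$ is nonconstant, we normalize it so that two prizes $x_0,x_1$ have utilities $0$ and $1$, and we put $x_t:=tx_1+(1-t)x_0$. For $\|R\|\le1$, let $A(R)$ be the menu of the acts $\omega\mapsto x_{1-r(\omega)}$ with $r\in R$. Its benchmark is the constant $1$ and its gap set is $R$.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

For a finite measure $\xi$ on $\W$, let $\Lambda_\xi(R):=\int\Gamma_R\,d\xi$. This is a linear penalty, and \eqref{eq:canon} reads $V(A)=H(A)-\Lambda_\xi(R_A)$. For $w\in\W$ and any event $E$,
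\begin{equation}\label{eq:recover}
w(E)=\lim_{n}\sum_{P\in\PP_n}\lim_{m}\Gamma_{\{\one_{E\cap P},\;m\one_{(E\cap P)^c}\}}(w).
\end{equation}
Indeed, for large $n$ every $P\in\PP_n$ has $w(P^c)\ge\Gamma_{U_n}(w)>0$, and the inner limit is then $w(E\cap P)$.

\begin{lemma}\label{lem:xi}
Let $\xi$ be a finite measure on $\W$.
\begin{enumerate}
\item $\Lambda_\xi$ determines $\xi$.
\item If $E_n\downarrow N$ and $\bar\xi(N)=0$, then $\Lambda_\xi(\one_{E_n^c}R)\to\Lambda_\xi(R)$ for every $R$, and $\Lambda_\xi(T_{E_n})\to0$.
\item If a measure $\beta$ satisfies $\Lambda_\xi(R)\le\int r\,d\beta$ for all gap sets $R$ and all $r\in R$, then $\bar\xi\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The differences $\Gamma_R-\Gamma_{R'}$ form a vector space $\mathbb G$ of bounded functions on $\W$, and $\Lambda_\xi$ determines their integrals. This space is a lattice, since $(\Gamma_R-\Gamma_{R'})^+=\Gamma_R-\Gamma_{R\cup R'}$. On $\W$ we have $\Gamma_{U_n}\uparrow1$. Hence, for $g_i\in\mathbb G$ and $c_i\in\R$, the indicator of $\{g_1>c_1,\dots,g_k>c_k\}$ equals
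\[
\lim_m\lim_n\min\big\{\Gamma_{U_n},\ m(g_1-c_1\Gamma_{U_n})^+,\dots,m(g_k-c_k\Gamma_{U_n})^+\big\}.
\]
By bounded convergence, $\Lambda_\xi$ determines $\xi$ on these sets. They are closed under finite intersections, include $\W$, and generate its $\sigma$-algebra by \eqref{eq:recover}.

(b) Almost every $w$ has $w(N)=0$. If such a $w$ has an infinite atom, that atom eventually lies outside $E_n$. So $w(E_n)$ is eventually finite and tends to $0$. Now apply bounded convergence, using $0\le\Gamma_R(w)-\Gamma_{\one_{E_n^c}R}(w)\le\|R\|\min\{1,w(E_n)\}$ and $\Gamma_{T_{E_n}}(w)\le\min\{1,w(E_n)\}$.

(c) By the hypothesis and monotone convergence, the term for $P$ in \eqref{eq:recover} has integral at most $\beta(E\cap P)$. Sum over $P$ and apply Fatou's lemma.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:rep}
Let $\Lambda$ be a linear penalty with $\Lambda(T_{E_n})\to0$ for every vanishing sequence. Then $\Lambda=\Lambda_\xi$ for a finite measure $\xi$ on $\W$ with $\bar\xi\ll\pi$.
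\end{lemma}

\begin{proof}
\emph{Step 1: Construction of $\xi$.} Give $\Delta(\Omega)$ the weak$^*$ topology. Then $Y:=\Omega\times[0,\infty]\times\Delta(\Omega)$ is compact and metrizable. For $y=(\omega,t,q)$ put $w_y:=t\delta_\omega+q$, and note that $e(w_y)\le1$. Call a gap set \emph{elementary} if it is finite and its members are $\PP_n$-measurable for some $n$. For such a set, the function
\[
y\mapsto\Gamma_R(w_y)=\min_{r\in R}\Big[t\,r(\omega)+\int r\,dq\Big]
\]
is real-valued. It is continuous, also at $t=\infty$, because each $r$ is locally constant.

Let $R,R'$ be elementary and $\PP_n$-measurable, and put $M:=\max_{y}[\Gamma_R(w_y)-\Gamma_{R'}(w_y)]$. Taking $q=\delta_\omega$ shows that $M\ge0$. We claim that
\[
\Gamma_R(p)\le\Gamma_{R'}(p)+M\,\Gamma_{U_n}(p)\qquad\text{for all }p\in\Delta(\Omega).
\]
Let $P\in\PP_n$ be a most likely cell and put $a:=p(P^c)=\Gamma_{U_n}(p)$. If $a=0$, all terms vanish. Otherwise take $\omega\in P$, $t=p(P)/a$, and $q=p(\cdot\mid P^c)$. Then $p$ and $aw_y$ agree on $\PP_n$, which proves the claim. Lemma~\ref{lem:penalty} now gives
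\[
\Lambda(R)-\Lambda(R')\le M\Lambda(U_n)\le CM,
\]
where $C$ does not depend on $n$.

Thus $\Gamma_R-\Gamma_{R'}\mapsto\Lambda(R)-\Lambda(R')$ is a well-defined linear functional on a space of continuous functions on $Y$, and it lies below the sublinear functional $g\mapsto C\max_Yg$. By the Hahn--Banach theorem it extends to all continuous functions with the same bound. The bound makes the extension positive, so by the Riesz theorem it is integration against a finite measure $\nu$. Discard the points with $e(w_y)=0$, where every $\Gamma_R$ vanishes. Let $\xi$ be the image of $e(w_y)\,\nu(dy)$ under $y\mapsto w_y/e(w_y)$. Then $\xi$ is finite, and $\Lambda=\Lambda_\xi$ on elementary gap sets.

\emph{Step 2: Finite sets of simple functions.} Let $L$ be either $\Lambda$ or $\Lambda_\xi$. Then $L(T_{E_n})\to0$ whenever $E_n\downarrow\emptyset$, by hypothesis or by Lemma~\ref{lem:xi}(b). Suppose that $R=\{r_1,\dots,r_k\}$ and $R'=\{r_1',\dots,r_k'\}$ are gap sets of norm at most one, that $r_i=r_i'$ outside $E$, and that all these functions are constant on $E$. Then $\Gamma_R(p)$ and $\Gamma_{R'}(p)$ differ by at most $p(E)$, and both lie in $[0,p(E^c)]$. Hence $|\Gamma_R-\Gamma_{R'}|\le\Gamma_{T_E}$ on $\Delta(\Omega)$, and Lemma~\ref{lem:penalty}(b) gives
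\begin{equation}\label{eq:local}
|L(R)-L(R')|\le L(T_E).
\end{equation}

Fix a map $\tau:\{0,1\}^j\to\{v\in[0,1]^k:\min_iv_i=0\}$. For events $G_1,\dots,G_j$, let $R(G_1,\dots,G_j)$ consist of the $k$ coordinates of $\tau(\one_{G_1},\dots,\one_{G_j})$. Suppose that $G_1^n\to G_1$ monotonically. Split $G_1^n\triangle G_1$ along the finite partition generated by $G_2,\dots,G_j$. Each piece decreases to $\emptyset$. Applying \eqref{eq:local} to one piece at a time gives $L(R(G_1^n,G_2,\dots,G_j))\to L(R(G_1,\dots,G_j))$. The same holds in each other argument.

By Step~1, $\Lambda$ and $\Lambda_\xi$ agree at $R(G_1,\dots,G_j)$ when all the $G_i$ are clopen. The monotone class theorem, applied to one argument at a time, extends the equality to all events. By homogeneity, $\Lambda=\Lambda_\xi$ on every finite gap set of simple functions.

\emph{Step 3: All gap sets.} Let $R$ be finite. Round each $r\in R$ down and up to multiples of $2^{-n}$, obtaining $r_n^-$ and $r_n^+$. The resulting sets are gap sets with $R_n^-\sqsubseteq R\sqsubseteq R_n^+$, so $\Lambda_\xi(R_n^-)\le\Lambda(R)\le\Lambda_\xi(R_n^+)$. For every $w\in\W$ we have $\int r_n^\pm\,dw\to\int r\,dw$. This is true even if $w$ has an infinite atom $\omega$, because $r_n^\pm(\omega)$ is zero when $r(\omega)=0$ and is eventually positive otherwise. Bounded convergence gives $\Lambda_\xi(R_n^\pm)\to\Lambda_\xi(R)$, and hence $\Lambda(R)=\Lambda_\xi(R)$.

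For general $R$, take $F$ from Lemma~\ref{lem:basic}(b). Both $\Lambda(R)$ and $\Lambda_\xi(R)$ lie between $\Lambda(F)$ and $\Lambda(F)+\eps\max\{C,\xi(\W)\}$. Since $\eps$ is arbitrary, they are equal.

\emph{Step 4: Null events.} Let $\pi(N)=0$. The hypothesis, applied to constant sequences, gives $\Lambda_\xi(T_{N\cap P})=0$ for each cell $P$. For $E=N$, the function inside the limits in \eqref{eq:recover} is at most $m\Gamma_{T_{N\cap P}}$, so it vanishes $\xi$-almost everywhere. There are countably many cells, so $\bar\xi(N)=0$.
\end{proof}

Menus do not form a mixture space, since $\alpha A+(1-\alpha)A$ may differ from $A$. We therefore construct the affine utility directly.

\begin{lemma}\label{lem:affine}
Suppose that Axioms \ref{ax:wo}--\ref{ax:ind} hold and that a nonconstant affine $u$ represents $\succsim$ on $X$. Then $u$ has a unique affine extension $V:\Menus\to\R$ that represents $\succsim$.
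\end{lemma}

\begin{proof}
Let $\Menus^\circ:=\{A:x_1\succ A\succ x_0\}$. For $A\in\Menus^\circ$ put $V(A):=\sup\{t:A\succ x_t\}$. By vNM continuity, $V(A)\in(0,1)$ and $A\sim x_{V(A)}$. If $A,B\in\Menus^\circ$, $s>V(A)$, and $t>V(B)$, two applications of independence give $\alpha x_s+(1-\alpha)x_t\succ\alpha A+(1-\alpha)B$. The symmetric statement holds from below. Hence $\Menus^\circ$ is closed under mixtures and $V$ is affine on it.

For any menu let $A^\eps:=\eps A+(1-\eps)x_{1/2}$, so that $(A^\delta)^\eps=A^{\delta\eps}$. If $A\succ x_0$, independence gives $A^\eps\succ x_0$ for all $\eps$. Otherwise $x_{1/2}\succ x_{1/4}\succ A$, and vNM continuity gives $A^\delta\succ x_0$ for some $\delta>0$, hence for all smaller ones. Arguing likewise from above, $A^\eps\in\Menus^\circ$ for small $\eps$. Define $V(A):=\frac12+(V(A^\eps)-\frac12)/\eps$. This does not depend on $\eps$, is affine, and extends $u$. By independence, $A\succ B$ implies $V(A)>V(B)$.

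Suppose that $A\sim B$ but $V(A)>V(B)$. Then all menus with values between $V(B)$ and $V(A)$ are indifferent. Mixing $\frac12A+\frac12B$ with a small weight on $x_1$, and with the same weight on $x_0$, gives two such menus. This contradicts independence, so $V$ represents $\succsim$. Each step of the construction was forced, which gives uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:canon}]
\emph{``If.''} If all lotteries are indifferent, domination gives $A\sim A\cup B\sim B$ for all menus, and a constant $u$ will do. Otherwise the expected-utility theorem gives a nonconstant affine $u$ on $X$, and Lemma~\ref{lem:affine} gives $V$. By domination (b), $V(A)$ depends only on $u(A):=\{u\circ f:f\in A\}$.

On singletons, $V$ is an affine and monotone function of $u\circ f$ that equals $t$ at the constant $t$. Its domain is convex and contains all $[0,1]$-valued members of $\BB$. It therefore extends to a positive linear functional on $\BB$, so $V(f)=\int u\circ f\,d\pi$ for a finitely additive probability $\pi$. If $E_n\downarrow\emptyset$, monotone continuity applied to $x_1\succ x_t$ with $x=x_0$ gives $1-\pi(E_n)>t$ eventually, for each $t\in[0,1)$. Hence $\pi$ is countably additive. The null events are those of $\pi$-measure zero.

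Define $\Lambda(R):=[1-V(A(\beta R))]/\beta$ for any $\beta>0$ with $\beta\|R\|\le1$. The map $R\mapsto A(R)$ preserves mixtures and sends $\{0\}$ to $x_1$. So $\Lambda$ is independent of $\beta$, additive, and positively homogeneous. If $R\sqsubseteq R'$ and both have norm at most one, then
\[
A(R)\sim A(R)\cup A(R')\succsim A(R')
\]
by domination (b) and conservatism. Thus $\Lambda$ is a linear penalty. For any menu $A$ and small $\beta$, the menus
\[
\tfrac{\beta}{1+\beta}A+\tfrac1{1+\beta}x_1\qquad\text{and}\qquad\tfrac{\beta}{1+\beta}\bar A+\tfrac1{1+\beta}A(\beta R_A)
\]
have the same image under $u$. Equating their values gives $V(A)=H(A)-\Lambda(R_A)$.

We next check that $\Lambda$ is regular. It suffices to consider $\|R\|\le1$ with $\Lambda(R)>0$. Let $(E_n)$ be vanishing with intersection $N$, and let $0<t<1$. Since $A(tR)\succ A(R)$, monotone continuity and domination (b) give
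\[
A(tR)\succ x_1(E_n\setminus N)A(R)\sim A(\one_{E_n^c}R)
\]
for large $n$. That is, $t\Lambda(R)<\Lambda(\one_{E_n^c}R)\le\Lambda(R)$. Hence $\Lambda=\Lambda^\pi$, and Lemmas \ref{lem:ca} and \ref{lem:rep} supply $\xi$.

\emph{``Only if.''} We may assume that $u$ is nonconstant. The function $V$ is real and affine, which gives Axioms \ref{ax:wo}--\ref{ax:ind}. On singletons it equals $\int u\circ f\,d\pi$. This gives domination (a) and shows that null means $\pi$-null. If $B$ is dominated by $A$, then $m_{A\cup B}=m_A$ and $R_{A\cup B}\supseteq R_A$, which gives conservatism. The gap set of $xE_nA$ is $\one_{E_n^c}R_A$, so Lemma~\ref{lem:xi}(b) gives monotone continuity.

For domination (b), apply its hypothesis to a countable dense subset of $B$, and let $N$ be the union of the resulting null events. By compactness of $A$, for every $g\in B$ some $f\in A$ satisfies $u\circ f\ge u\circ g$ outside $N$. Hence $m_{A\cup B}=m_A$ outside $N$, and $\one_{N^c}R_A\sqsubseteq\one_{N^c}R_{A\cup B}\sqsubseteq\one_{N^c}R_A$. Lemma~\ref{lem:xi}(b) with $E_n=N$ gives $V(A\cup B)=V(A)$.
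\end{proof}

\begin{lemma}\label{lem:bayes}
Fix a nonconstant affine $u$ and a prior $\pi$.
\begin{enumerate}
\item Every finite function of the form \eqref{eq:main} has the form \eqref{eq:canon}, with $\bar\xi=\int_{S_0}w_s\,\mu(ds)\ll\pi$.
\item Every function of the form \eqref{eq:canon}, with $\xi$ finite and $\bar\xi\ll\pi$, has the form \eqref{eq:main}. If almost every $w$ is finite, the intensity can be taken finite. Any integrable $K:\Omega\to[0,\infty)$ with $\bar\xi\le(1+K)\pi$ can serve as the intensity.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\Lambda(R):=\int\Gamma_R(w_s)\,\mu(ds)$ is finite, by \eqref{eq:reduced} applied to the menus $A(\beta R)$. It is therefore a linear penalty. Lemmas \ref{lem:basic}(a) and \ref{lem:penalty}(a) give $\int e(w_s)\,\mu(ds)=\lim_n\Lambda(U_n)\le C$. Note that $e(w_s)>0$ exactly on $S_0$. Let $\xi$ be the image of $e(w_s)\,\mu(ds)$, restricted to $\{s:0<e(w_s)<\infty\}$, under $s\mapsto w_s/e(w_s)$. Then $\xi$ is finite, $\Lambda=\Lambda_\xi$, and $\bar\xi$ has the stated form. If $\pi(N)=0$, then $p_s(N)=0$ and hence $w_s(N)=0$ for almost every $s$.

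(b) We write each $w\in\W$ as $w(d\omega)=k_w(\omega)\,v_w(d\omega)$, with $k_w\ge1$ and $v_w$ finite and nonzero. For finite $w$, take $k_w:=w(\Omega)$ and $v_w:=w/w(\Omega)$. For $w=\infty\cdot\delta_\omega+q$, take $v_w:=\delta_\omega+q$, and let $k_w$ equal $\infty$ at $\omega$ and $1$ elsewhere. These choices are measurable: in the second case $\omega\in E$ if and only if $w(E)=\infty$, and $q(E)=\lim_n\sum_{P\in\PP_n:\,w(P)<\infty}w(E\cap P)$.

The measure $\int v_w\,\xi(dw)$ is finite and at most $\bar\xi$, so it has a finite density $h$ with respect to $\pi$. Choose a finite measurable $b\ge\max\{1,h\}$ and put $z_w:=\int b^{-1}dv_w\in(0,\infty)$. Let $S$ be the disjoint union of $\W$ and $\Omega$. On $\W$ set
\[
\mu(dw):=z_w\,\xi(dw),\qquad p_w(d\omega):=\frac{v_w(d\omega)}{z_w\,b(\omega)},\qquad 1+K(w,\omega):=b(\omega)k_w(\omega).
\]
On $\Omega$ set $\mu:=(1-h/b)\pi$, $p_s:=\delta_s$, and $1+K(s,\omega):=b(\omega)$. The two parts contribute $(h/b)\pi$ and $(1-h/b)\pi$ to $\int p_s\,\mu(ds)$. So $\mu$ is a probability and the prior is $\pi$. In \eqref{eq:reduced}, a signal $s=w\in\W$ has $w_s=w/z_w$, and the signals in $\Omega$ incur no penalty. Hence \eqref{eq:reduced} equals \eqref{eq:canon}.

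If almost every $w$ is finite, delete the others; the intensity is then finite. For the last claim, $\bar\xi$ is finite, so almost every $w$ is finite. Repeat the construction with $v_w:=w$, $k_w:=1$, $b:=1+K$, and a version of $h=d\bar\xi/d\pi$ that is at most $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A constant preference satisfies all the axioms and is represented by a constant $u$. For a nonconstant preference, combine Proposition~\ref{prop:canon} with Lemma~\ref{lem:bayes}.
\end{proof}

\section{Other Omitted Proofs}

\subsection{Proof of Theorem \ref{thm:unique}}\label{app:unique}

\begin{proof}
Replacing $u$ by $au+b$ replaces $V$ by $aV+b$, which proves sufficiency. Conversely, $u$ and $u'$ represent the same nonconstant preference on $X$, so we may normalize them to be equal. Lemma~\ref{lem:affine} then gives $V=V'$. Evaluating at singletons gives $\pi=\pi'$, and evaluating at the menus $A(R)$ gives $\Lambda_\xi=\Lambda_{\xi'}$. Lemma~\ref{lem:xi}(a) gives $\xi=\xi'$.
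\end{proof}

\subsection{Proof of Theorem \ref{thm:hierarchy}}\label{app:hierarchy}

\begin{proof}
In each item the second statement implies the third, by Lemma~\ref{lem:bayes}(b). We show that the first implies the second and that the third implies the first. On each $\Menus(Z')$, the maps $A\mapsto H(A)$ and $A\mapsto R_A$ are Lipschitz. For $\eps\in[0,1]$, regarded as a constant function, put $A_{n,\eps}:=A(U_n\cup\{\eps\})$. Then $A_{n,0}\sim x_1$, $d_h(A_{n,\eps},A_{n,0})\le\sqrt2\,\eps$, and
\begin{equation}\label{eq:test}
1-V(A_{n,\eps})=\int\min\{\Gamma_{U_n}(w),\ \eps\,w(\Omega)\}\,\xi(dw).
\end{equation}

(a) Under Hausdorff continuity, for each $t\in[0,1)$ we have $A_{n,\eps}\succ x_t$ when $\eps$ is small. So \eqref{eq:test} tends to $0$ as $\eps\downarrow0$. It follows that $\Gamma_{U_n}$ has integral zero over $\{w:w(\Omega)=\infty\}$. Letting $n\to\infty$ shows that this set is $\xi$-null.

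If the intensity is finite, no $w_s$ has an infinite atom. Since $e(w_s)$ is integrable, as shown in the proof of Lemma~\ref{lem:bayes}(a), almost every $w_s$ is finite. Then $\Gamma_R(w_s)$ is continuous in $R$ and at most $\|R\|e(w_s)$. By dominated convergence, $V$ is continuous on each $\Menus(Z')$.

(b) Apply Lipschitz continuity to $A_{n,\eps}$ and $A_{n,0}$ with $\alpha=\sqrt2\gamma\eps\le\frac12$. This bounds \eqref{eq:test} by $\frac{\alpha}{1-\alpha}[V(A^*)-V(A_*)]$, and hence by $L\eps$ for a constant $L$ independent of $n$ and $\eps$. Divide by $\eps$, let $\eps\downarrow0$, and then let $n\to\infty$. Monotone convergence gives $\bar\xi(\Omega)\le L$.

If $K(\omega)$ is integrable, then $\int w_s(\Omega)\,\mu(ds)=\int(1+K)\,d\pi<\infty$. By \eqref{eq:reduced}, $V$ has a Lipschitz constant $L'>0$ on $\Menus(Z')$. If $V$ is constant there, the axiom is trivial. Otherwise choose $A^*\succ A_*$ in $\Menus(Z')$ and $\gamma:=L'/(V(A^*)-V(A_*))$. The required comparison follows because $V$ is affine.

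(c) With $K=(1-\alpha)/\alpha$, compensated flexibility says that $V+KH$ increases with set inclusion. Comparing $A(R)$ with its singleton submenus, and rescaling, gives $\Lambda_\xi(R)\le(1+K)\int r\,d\pi$ for all $r\in R$. Lemma~\ref{lem:xi}(c) gives $\bar\xi\le(1+K)\pi$. If the intensity is a constant $K$, then $V(A)+KH(A)=(1+K)\int\max_{f\in A}\int u\circ f\,dp_s\,\mu(ds)$, which increases with set inclusion.

For the last claim, $K\ge\underline K$ is equivalent to $\bar\xi\le(1+K)\pi$. This condition is sufficient by Lemma~\ref{lem:bayes}(b). It is necessary by Lemma~\ref{lem:bayes}(a) and Theorem~\ref{thm:unique}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:costly}}\label{app:costly}

We use the following form of the Hahn--Banach theorem. Let $\Psi$ be a concave function from a vector space to $[-\infty,\infty)$. Suppose that, for every $g$, $\Psi(g_0+tg)$ is finite for all small $t\ge0$. Then $\Psi$ has a \emph{supergradient} at $g_0$, that is, a linear $\ell$ with $\Psi(g)\le\Psi(g_0)+\ell(g-g_0)$ for all $g$. If $\Psi$ is increasing, then $\ell$ is positive.

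\begin{proof}
\emph{Necessity.} The function $V$ is finite, since $V_\theta\le H$ and $c\ge0$. As a supremum of affine functions it is convex and lower semicontinuous along each segment of mixtures, hence continuous there. This gives weak order, mixture continuity, and aversion to randomization. The $V_\theta$ agree on singletons, which gives weak singleton independence. Domination and conservatism hold for each $V_\theta$, with the same null events, and pass to the supremum. In case (b), take $\alpha=1/(1+K)$. Then $V(\alpha A+(1-\alpha)\bar A)=\sup_\theta[I_\theta(A)-c(\theta)]$, which increases with set inclusion.

\emph{Sufficiency, Step 1: Acts.} We first obtain independence for acts, by an argument of \citet{MMR}. Suppose that $f\sim g$ and $\frac12f+\frac12h\succ\frac12g+\frac12h$. Replacing $h$ by $f$ and then by $g$ gives $f\succ\frac12f+\frac12g\succ g$, a contradiction. A mixture-continuous weak order on a convex set whose indifferences are preserved by such half mixtures has an affine representation \citep{HM}. As in the proof of Proposition~\ref{prop:canon}, that representation is $\int u\circ f\,d\pi$ with $\pi$ countably additive. Unboundedness gives $u(X)=\R$.

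By domination (b), we may now identify menus with nonempty compact sets $Q\subseteq\BB$. Since $Q+v=\frac12(2Q)+\frac12(2v)$, weak singleton independence says that comparisons are unchanged when both menus are translated by the same $v\in\BB$.

\emph{Step 2: The penalty.} As before, domination and conservatism give $-R\succsim-R'$ whenever $R\sqsubseteq R'$. In particular $0\succsim-R$. By mixture continuity, $-\alpha R\succ-1$ for some $\alpha\in(0,1)$. Then $-R\succ-1/\alpha$. For otherwise $0\succsim1/\alpha-R$, and aversion to randomization would give $0\succsim1-\alpha R$. Mixture continuity now yields a unique number $\Phi(R)$ with $-R\sim-\Phi(R)$. Translating by $m_A$ shows that $\succsim$ is represented by
\[
V(A):=H(A)-\Phi(R_A).
\]

The function $\Phi$ is increasing and vanishes at $\{0\}$. Aversion to randomization, applied to $\Phi(R)-R\sim0\sim\Phi(R')-R'$, shows that it is concave. For $t\in(0,1)$ and $R_t:=R+tR'$, we have $(1-t)R+t(R+R')\subseteq(1-t)R_t+tR_t$. Hence
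\[
\Phi(R)\le\Phi(R_t)\le\Phi\big((1-t)R_t+tR_t\big)\le\Phi\big((1-t)R+t(R+R')\big).
\]
The last term tends to $\Phi(R)$ as $t\downarrow0$, by mixture continuity. So $\Phi$ is a penalty. It is regular: if $t<\Phi(R)$, then $-t\succ-R$, so monotone continuity and domination (b) give $-t\succ-\one_{E_n^c}R$ eventually along any vanishing sequence.

\emph{Step 3: Part (a).} Fix a gap set $R_0$ and $\delta>0$. By Lemma~\ref{lem:penalty}(a), choose $\eps>0$ with $\Phi(R_0+D)\le\Phi(R_0)+\delta$ whenever $\|D\|\le\eps$. On the space of differences $\Gamma_{R_1}-\Gamma_{R_2}$, viewed as functions on $\Delta(\Omega)$, define
\[
\Psi(g):=\sup\{\Phi(R):\Gamma_R\le g+\Gamma_D\text{ for some gap set }D\text{ with }\|D\|\le\eps\}.
\]
This function is concave and increasing, and $\Psi(\Gamma_R)\ge\Phi(R)$. By Lemma~\ref{lem:penalty}, it never equals $+\infty$, and $\Psi(\Gamma_{R_0})\le\Phi(R_0)+\delta$. It is finite at $\Gamma_{R_0}+t(\Gamma_{R_1}-\Gamma_{R_2})$ for small $t\ge0$, as one sees by taking $D=tR_2$.

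Let $\ell$ be a supergradient at $\Gamma_{R_0}$. Put $\Lambda(R):=\ell(\Gamma_R)$ and $c:=\Psi(\Gamma_{R_0})-\Lambda(R_0)$. Then $\Lambda$ is a linear penalty with
\begin{equation}\label{eq:support}
\Phi\le\Lambda+c,\qquad\Lambda(R_0)+c\le\Phi(R_0)+\delta.
\end{equation}
Evaluating at $\{0\}$ gives $c\ge0$. Both inequalities remain true with $\Lambda^\pi$ in place of $\Lambda$, the first because $\Phi$ is regular and the second because $\Lambda^\pi\le\Lambda$. By Lemmas \ref{lem:ca}, \ref{lem:rep}, and \ref{lem:bayes}, there is a regime $\theta$ with prior $\pi$ and $V_\theta(A)=H(A)-\Lambda^\pi(R_A)$. Give it the cost $c$. Collecting one such regime for each pair $(R_0,\delta)$ yields $V=\sup_\theta[V_\theta-c(\theta)]$.

\emph{Step 4: Part (b).} Take $\alpha$ from compensated flexibility and put $1+K:=1/\alpha$. For any nonempty compact $Q\subseteq\BB$, let $\underline Q$ be its pointwise minimum, and define
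\[
\Gamma_Q(p):=\min_{v\in Q}\int v\,dp,\qquad\widetilde\Phi(Q):=\Phi(Q-\underline Q)+(1+K)\int\underline Q\,d\pi.
\]
The function $\widetilde\Phi$ is concave and extends $\Phi$. For $A=-Q/\alpha$ we have $V(\alpha A+(1-\alpha)\bar A)=-\widetilde\Phi(Q)$, so $\widetilde\Phi$ decreases with set inclusion. Suppose that $\Gamma_Q\le\Gamma_{Q'}$ on $\Delta(\Omega)$. Then $\Gamma_{Q\cup Q'}=\Gamma_Q$, and in particular $Q\cup Q'$ and $Q$ have the same pointwise minimum. Lemma~\ref{lem:penalty}(b) gives $\widetilde\Phi(Q)=\widetilde\Phi(Q\cup Q')\le\widetilde\Phi(Q')$.

For bounded $g:\Delta(\Omega)\to\R$, now put $\Psi(g):=\sup\{\widetilde\Phi(Q):\Gamma_Q\le g\}$. By the preceding paragraph, $\Psi$ is finite, concave, and increasing, and $\Psi(\Gamma_R)=\Phi(R)$. Moreover $\Psi(g+\Gamma_{\{v\}})=\Psi(g)+(1+K)\int v\,d\pi$ for every $v\in\BB$. Using $v$ and $-v$, a supergradient $\ell$ at $\Gamma_{R_0}$ must satisfy $\ell(\Gamma_{\{v\}})=(1+K)\int v\,d\pi$.

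Define $\Lambda$ and $c$ as in Step~3. Then \eqref{eq:support} holds with $\delta=0$, and positivity of $\ell$ gives $\Lambda(R)\le(1+K)\int r\,d\pi$ for all $r\in R$. In particular $\Lambda(T_E)\le(1+K)\pi(E)$. By Lemmas \ref{lem:rep} and \ref{lem:xi}(c), $\Lambda=\Lambda_\xi$ with $\bar\xi\le(1+K)\pi$. Lemma~\ref{lem:bayes}(b) gives a regime with the constant intensity $K$. Collecting one regime for each $R_0$ gives the representation, and the supremum at $A$ is attained by the regime for $R_A$.
\end{proof}

\subsection{Proof of Remark \ref{rem:sharp}}\label{app:sharp}

\begin{proof}
Let there be two prizes, with utilities $0$ and $1$.

\emph{Single acts.} Take two equally likely states. Let $\sigma_A(t)$ be the highest expected utility available from $A$ when the first state has probability $t$. This function is convex and Lipschitz, so its pointwise second derivative exists almost everywhere and is nonnegative and integrable. Put $V(A):=H(A)-\int_0^1\sigma_A''(t)\,dt$. This function is affine and satisfies domination. Adding one act replaces $\sigma_A$ by an affine function on an interval, which cannot increase the integral. So conservatism holds for single acts.

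Now take a menu with $\sigma_A(t)=(1+t^2)/2$; the tangent lines of this function define such a menu. Its value is $H(A)-1$, while a two-act submenu with the same benchmark has value $H(A)$. Thus conservatism fails for sets, and there is no contingent scrutiny representation.

\emph{General measurable spaces.} We adapt the example of \citet{Dieudonne} on conditional probabilities. Let $M\subseteq[0,1]$ have inner Lebesgue measure zero and outer measure one. Give $\Omega=[0,1]$ the $\sigma$-algebra generated by $M$ and the Borel sets. Each bounded measurable $v$ equals a Borel function $v_1$ on $M$ and a Borel function $v_2$ on $M^c$. Both are unique almost everywhere. Put
\[
V(A):=\int_0^1\operatorname*{ess\,sup}_{v\in u(A)}\tfrac12\big(v_1(t)+v_2(t)\big)\,dt.
\]
This function is affine, increases with set inclusion, and satisfies domination. On singletons it is integration against a countably additive probability $\pi$, and $|V(xEA)-V(A)|\le\pi(E)$. So Axioms \ref{ax:wo}--\ref{ax:mc} hold.

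We have $A(T_E)\sim x_1$ for every Borel set $E$, whereas $A(T_M)\sim x_{1/2}$. In a contingent scrutiny representation, the first fact would give $\min\{w_s([0,t]),w_s((t,1])\}=0$ for all rational $t$ and almost every $s$. Almost every $w_s$ would then be concentrated on one point. This would imply $A(T_M)\sim x_1$, a contradiction.
\end{proof}

\end{document}
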